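\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Hole}{\mathrm{Hole}}

\title{Approximating the syntenic distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The syntenic distance between two genomes is the least number of
\emph{fusions}, \emph{fissions} and \emph{translocations} carrying one to the
other. DasGupta, Jiang, Kannan, Li and Sweedyk showed that it is NP-hard to
compute and easy to approximate within a factor of $2$. We show that under the
Small Set Expansion Hypothesis it is NP-hard to approximate within any smaller
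constant factor. We also identify exactly what has to be assumed. For connected
pairs of genomes with equally many chromosomes, the factor $2$ can be improved
if and only if a certain gap version of the balanced biclique problem can be
solved in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}
Thirty years ago Ferretti, Nadeau and Sankoff \cite{fns} proposed a way of
comparing two genomes when one knows which genes share a chromosome, but not
the order in which they occur. A genome is then a partition of the set of
genes. It evolves by fusing two chromosomes, by breaking one in two, or by
exchanging genes between two of them. The least number $d$ of such moves
separating two genomes is their \emph{syntenic distance}. DasGupta, Jiang,
Kannan, Li and Sweedyk \cite{djkls} proved that computing $d$ is NP-hard, and
that a very simple procedure is never off by more than a factor of $2$.
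Liben-Nowell \cite{ln} showed that the more elaborate heuristic of \cite{fns}
also has ratio exactly $2$, and that any algorithm which treats connected
components separately runs into the same barrier. Whether some efficient
algorithm does better has remained open. (See \cite{flrtv} for a survey.) As far
as I know, not even an approximation scheme had been ruled out.

In this paper I will show that $2$ is the best possible ratio, assuming the
Small Set Expansion Hypothesis of Raghavendra and Steurer \cite{rs}. For a
connected pair of genomes with $n$ chromosomes each, the distance always lies
between $n-1$ and $2n-2$. The result is that, for every $\epsilon>0$, it is
hard even to distinguish
$$d\le(1+\epsilon)n\qquad\text{from}\qquad d\ge(2-\epsilon)n$$
(Theorem~\ref{main} and Corollary~\ref{ssecor}).

A pair of genomes is recorded by a bipartite graph, and we control $d$ by two
invariants of this graph. The \emph{lag} $w$ measures how far the adjacency
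matrix is from being triangular, and gives the upper bound
$$d\le n+w-2$$
(Proposition~\ref{upper}). The \emph{hole number} $\beta$ is the size of the
largest square block of zeros in this matrix, and gives the lower bound
$$d\ge 2n-1-\sqrt{12n(\beta+1)}$$
(Theorem~\ref{lower}). Manurangsi \cite{man} deduced from the Small Set
Expansion Hypothesis that it is hard to tell whether $\beta$ is nearly $n/2$ or
is a tiny fraction of $n$. Inserting this directly into the two bounds only
gives the ratio $4/3$. The full gap comes from passing to a tensor power of the
graph. This turns a single hole of half size into a nearly triangular matrix,
but it does not create large holes where there were none.

The hardness result is conditional, and I do not know how to derive it from
$\mathrm P\neq\mathrm{NP}$ alone. However, the reduction also runs backwards
(Theorem~\ref{converse}). Thus any proof that the gap above is hard, under any
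assumption, would also prove that Manurangsi's problem is hard.

The link between synteny and balanced independent sets in bipartite graphs is
due to \cite{djkls}, where it is used to prove NP-hardness. That paper also
introduces the \emph{linear} move sequences which appear in
Proposition~\ref{upper}, and shows that they come close to being optimal; see
also \cite{lnk}. Theorems~\ref{lower} and~\ref{lagbound} are rough estimates in
the same spirit, for which I give independent proofs. The nearly triangular
instances resemble those from which Bansal and Khot \cite{bk} obtained the
threshold $2$ for a scheduling problem, under a variant of the Unique Games
Conjecture. Wu, Austrin, Pitassi and Liu \cite{wapl} have applied small set
expansion to other ordering problems, such as pathwidth. Graph products are a
standard tool for widening a gap.

\section{Genomes and graphs}
We first fix the definitions, and recall where the factor $2$ comes from.

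A \emph{genome} is a partition of a finite set of \emph{genes} into nonempty
sets, called \emph{chromosomes}. We write $|\A|$ for the number of chromosomes
of $\A$. There are three kinds of \emph{move}.
\begin{itemize}
\item A \emph{fusion} replaces two chromosomes by their union.
\item A \emph{fission} replaces one chromosome by two whose union it is.
\item A \emph{translocation} replaces two chromosomes by two others with the
same union.
\end{itemize}
If $\A$ and $\B$ are genomes on the same genes, $d(\A,\B)$ is the least number
of moves turning $\A$ into $\B$. The reverse of a move is a move, so $d$ is
symmetric.

The \emph{graph} $G$ of the pair $(\A,\B)$ has the chromosomes of $\A$ as its
left vertices and those of $\B$ as its right vertices. Two chromosomes on
opposite sides are adjacent if they share a gene. Every bipartite graph without
isolated vertices arises in this way: take one gene for each edge.

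Notice that the distance depends only on $G$. Indeed, choose one representative
gene in each nonempty intersection $A\cap B$. A sequence of moves can be
restricted to the representatives, each move becoming a move or nothing.
Conversely, a sequence of moves on the representatives extends to all genes if
each gene follows its representative. We may therefore write $d(G)$. We say
that a bipartite graph is \emph{square of size $n$} if it has $n$ vertices on
each side.

Let $\A\vee\B$ be the finest partition which is coarser than both $\A$ and
$\B$. Its blocks correspond to the components of $G$. The following count is
the usual lower bound for the distance \cite{djkls}.

\begin{lemma}\label{join}
$|\A\vee\B|\ge|\A|-d(\A,\B)$.
\end{lemma}

\noindent\emph{[Proof]}

Let $\A=\C_0,\C_1,\dots,\C_m=\B$ be a sequence of moves, and put
$\mathcal J_t=\C_0\vee\dots\vee\C_t$. The chromosomes used by move $t+1$ lie in
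at most two blocks of $\mathcal J_t$. Uniting these blocks gives a partition
coarser than $\C_{t+1}$, so $|\mathcal J_{t+1}|\ge|\mathcal J_t|-1$. Finally,
$\A\vee\B$ refines $\mathcal J_m$.
$\hfill\Box$

\vskip6pt
Suppose that $G$ has $p$ components. Fusing each component into one chromosome
and then breaking it up again takes $|\A|+|\B|-2p$ moves. By
Lemma~\ref{join} and symmetry, at least $\max(|\A|,|\B|)-p$ moves are needed.
This is the $2$-approximation. In particular, if $G$ is connected and square of
size $n$, then
\begin{equation}\label{range}
n-1\le d(G)\le 2n-2.
\end{equation}

\subsection{Gap problems}
An algorithm \emph{approximates $d$ within a factor $\rho$} if it outputs a
number between $d$ and $\rho d$. It need not exhibit any moves.

\begin{definition}
A \emph{hole of size $s$} in a bipartite graph $H$ is a set of $s$ left
vertices and a set of $s$ right vertices with no edge between them. The
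\emph{hole number} $\beta(H)$ is the largest size of a hole.
\end{definition}

We will compare two problems, where $0<\epsilon<1/2$ and $0<\delta<1/4$ are
constants.
\begin{itemize}
\item $\Syn(\epsilon)$: given a connected square graph $G$ of size $n$,
distinguish the case $d(G)\le(1+\epsilon)n$ from the case
$d(G)\ge(2-\epsilon)n$.
\item $\Hole(\delta)$: given a square graph $H$ of size $n$, distinguish the
case $\beta(H)\ge(1/2-\delta)n$ from the case $\beta(H)<\delta n$.
\end{itemize}
Graphs of bounded size can be handled by a finite table, so in any reduction we
may assume that $n$ exceeds a given constant.

The \emph{expansion} of a set $S$ of vertices in a regular edge-weighted graph
is the probability that one step of the random walk, started at a uniformly
chosen vertex of $S$, leaves $S$. The \emph{Small Set Expansion Hypothesis}
\cite{rs} asserts that for every $\eta>0$ there is a $\gamma>0$ for which it is
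NP-hard to distinguish the following cases: some set containing a fraction
$\gamma$ of the vertices has expansion at most $\eta$, or every such set has
expansion at least $1-\eta$. We use it only through the next theorem, which is
the one result that we quote without proof.

\begin{theorem}[Manurangsi \cite{man}]\label{biclique}
Assume the Small Set Expansion Hypothesis. For every $\delta>0$ it is NP-hard,
given a bipartite graph with $n$ vertices on each side, to distinguish whether
it contains $K_{(1/2-\delta)n,(1/2-\delta)n}$ or contains no
$K_{\delta n,\delta n}$.
\end{theorem}

Passing to the bipartite complement, this says that $\Hole(\delta)$ is NP-hard
for every $\delta$.

\section{Lag}
We start with a supply of graphs whose distance is small.

\begin{definition}
The \emph{lag} $w(H)$ of a square graph $H$ of size $n$ is the least integer
$w\ge1$ for which the left vertices can be numbered $A_1,\dots,A_n$ and the
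right vertices $B_1,\dots,B_n$ so that $i\le j+w$ whenever $A_i$ is adjacent to
$B_j$.
\end{definition}

Clearly $w(H)\le n$.

\begin{proposition}\label{upper}
If $G$ is square of size $n$ and has no isolated vertices, then
$$d(G)\le n+w(G)-2.$$
\end{proposition}

\noindent\emph{[Proof]}

Number the chromosomes so as to realize the lag $w$. For $0\le j\le n-w$ we
have $B_1\cup\dots\cup B_j\subset A_1\cup\dots\cup A_{j+w}$. Let $P_j$ be the
difference of these two sets, and let $\C_j$ be the genome
$$B_1,\ \dots,\ B_j,\ P_j,\ A_{j+w+1},\ \dots,\ A_n,$$
where $P_j$ is omitted if it is empty. We reach $\C_0$ from $\A$ by $w-1$
fusions. To get from $\C_{j-1}$ to $\C_j$ we replace $P_{j-1}$ and $A_{j+w}$ by
$B_j$ and $P_j$, which have the same union. Whichever of these sets are empty,
this takes at most one move. Finally $P_{n-w}$ is the union of the last $w$
chromosomes of $\B$, so $w-1$ fissions complete the sequence. The total is at
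most $(w-1)+(n-w)+(w-1)$.
$\hfill\Box$

\vskip6pt
Lag and holes constrain each other in a simple way.

\begin{proposition}\label{laghole}
Let $G$ be square of size $n$, with no isolated vertices. Then
\begin{itemize}
\item[a)] $w(G)\le n-\beta(G)$, and hence $d(G)\le 2n-2-\beta(G)$.
\item[b)] $\beta(G)\ge\lfloor(n-w(G))/2\rfloor$.
\end{itemize}
\end{proposition}

\noindent\emph{[Proof]}

For a), take a hole of size $s=\beta(G)$. We have $s<n$, since $G$ has an edge.
Number the left vertices of the hole last and its right vertices first. An edge
$A_iB_j$ has either $i\le n-s$ or $j>s$, and in both cases $i\le j+n-s$. Now
apply Proposition~\ref{upper}.

For b), take a numbering which realizes the lag $w$, and let
$s=\lfloor(n-w)/2\rfloor$. The neighbors of $B_1,\dots,B_s$ have index at most
$s+w\le n-s$, so they avoid the last $s$ left vertices.
$\hfill\Box$

\section{Holes}
Next we show that a graph without large holes has nearly the greatest possible
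distance. The idea is to stop a sequence of moves halfway. The genome found
there is only loosely tied to either end, and this forces many chromosomes at
one end to be disjoint from many at the other.

\begin{theorem}\label{lower}
If $G$ is square of size $n$ and has no isolated vertices, then
$$d(G)\ge 2n-1-\sqrt{12n(\beta(G)+1)}.$$
\end{theorem}

\noindent\emph{[Proof]}

Let $m=d(\A,\B)$ and $D=n-\lceil m/2\rceil$, so that
$$m\ge 2n-1-2D.$$
If $D\le0$ there is nothing to prove, so suppose $0<D\le n$. Let $\C$ be the
genome reached after $\lfloor m/2\rfloor$ moves of a shortest sequence. It has
at most $n+\lfloor m/2\rfloor\le2n$ chromosomes. It is within
$\lceil m/2\rceil$ moves of both $\A$ and $\B$, so by Lemma~\ref{join} each of
$\A\vee\C$ and $\B\vee\C$ has at least $D$ blocks.

Put $s=\lfloor D^2/(3n)\rfloor$, and note that $s\le D/3$. Choose the $s$ blocks
of $\A\vee\C$ which contain the fewest chromosomes of $\C$, and let $Y$ be
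their union. By averaging, $Y$ is a union of at most
$$s\cdot\frac{2n}{D}\le\frac{2D}{3}$$
chromosomes of $\C$. Each of these lies in a single block of $\B\vee\C$.
Therefore at least $D/3\ge s$ blocks of $\B\vee\C$ are disjoint from $Y$.

Each block of $\A\vee\C$ contains a chromosome of $\A$, and each block of
$\B\vee\C$ contains a chromosome of $\B$. So we have found $s$ chromosomes of
$\A$ inside $Y$ and $s$ chromosomes of $\B$ disjoint from $Y$. They form a
hole. Hence $\beta(G)\ge s$, which gives $D^2<3n(\beta(G)+1)$, and the theorem
follows.
$\hfill\Box$

\section{Products}
We are now in a position to state the main reduction.

\begin{theorem}\label{main}
For every $\epsilon\in(0,1/2)$ there is a $\delta\in(0,1/4)$ such that
$\Hole(\delta)$ reduces to $\Syn(\epsilon)$ in polynomial time.
\end{theorem}

\begin{corollary}\label{ssecor}
Assume the Small Set Expansion Hypothesis. Then $\Syn(\epsilon)$ is NP-hard for
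every $\epsilon\in(0,1/2)$. Consequently it is NP-hard to approximate the
syntenic distance within any constant factor less than $2$, even for connected
pairs of genomes with equally many chromosomes.
\end{corollary}

The first statement combines Theorems~\ref{biclique} and~\ref{main}. For the
second, observe that $(2-3\epsilon)(1+\epsilon)<2-\epsilon$. An approximation
within the factor $2-3\epsilon$ would therefore solve $\Syn(\epsilon)$.

\vskip6pt
Let $H$ be a square graph of size $n$, with sides $L$ and $R$. Its $r$th
\emph{tensor power} $H^r$ has sides $L^r$ and $R^r$, where
$(x_1,\dots,x_r)$ is adjacent to $(y_1,\dots,y_r)$ if $x_k$ is adjacent to
$y_k$ for every $k$. It is square of size $N=n^r$.

\begin{proposition}\label{power}
Let $0<\delta<1/4$, $n\ge1/\delta$ and $r\ge1$.
\begin{itemize}
\item[a)] If $\beta(H)<\delta n$, then $\beta(H^r)<r\delta N$.
\item[b)] If $\beta(H)\ge(1/2-\delta)n$, then
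$w(H^r)\le\lceil(2^{-r}+2r\delta)N\rceil$.
\end{itemize}
\end{proposition}

\noindent\emph{[Proof]}

For a) we show, by induction on $r$, that any two sets $S\subset L^r$ and
$T\subset R^r$ of density at least $r\delta$ are joined by an edge. For $r=1$
this is the hypothesis. For $r>1$, call $x\in L$ \emph{heavy} if the fiber
$S_x=\{x'\in L^{r-1}:(x,x')\in S\}$ has density at least $(r-1)\delta$. The
heavy vertices have density at least $\delta$ in $L$, since otherwise $S$ would
have density less than $\delta+(r-1)\delta$. Likewise the vertices $y\in R$
whose fiber $T_y$ has density at least $(r-1)\delta$ have density at least
$\delta$ in $R$. So some heavy $x$ is adjacent to some such $y$. By induction
there is an edge of $H^{r-1}$ between $S_x$ and $T_y$, and together these give
an edge between $S$ and $T$.

For b), choose a hole $S\subset L$, $T\subset R$ of size exactly
$\lceil(1/2-\delta)n\rceil$. Since $n\ge1/\delta$, both sets have density
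within $\delta$ of $1/2$. Let $u\colon L\to\{0,1\}$ be $1$ on $S$ and $0$
elsewhere, and let $v\colon R\to\{0,1\}$ be $0$ on $T$ and $1$ elsewhere. Then
$u(x)\le v(y)$ for every edge $xy$ of $H$. On the two sides of $H^r$ define
$$U(x_1,\dots,x_r)=\sum_{k=1}^r2^{k-1}u(x_k),\qquad
V(y_1,\dots,y_r)=\sum_{k=1}^r2^{k-1}v(y_k).$$
Again $U(x)\le V(y)$ for every edge $xy$ of $H^r$.

If $x\in L^r$ is uniformly random, the binary digits of $U(x)$ are independent,
and each is within $\delta$ of a fair bit in total variation. Coupling one
digit at a time, we see that $U(x)$ is within $r\delta$ of the uniform
distribution on $\{0,\dots,2^r-1\}$. The same holds for $V$.

Number the left vertices in increasing order of $U$ and the right vertices in
increasing order of $V$, breaking ties arbitrarily. Suppose that $A_i$ is
adjacent to $B_j$, and let $c=V(B_j)$. Then $U(A_i)\le c$, so
\begin{align*}
i&\le\#\{x:U(x)\le c\}\le\big((c+1)2^{-r}+r\delta\big)N,\\
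j&>\#\{y:V(y)<c\}\ge\big(c\,2^{-r}-r\delta\big)N.
\end{align*}
Subtracting gives $i-j<(2^{-r}+2r\delta)N$.
$\hfill\Box$

\vskip10pt
\noindent\emph{[Proof of Theorem~\ref{main}]}

Choose $r$ with $2^{-r}\le\epsilon/2$, and let $\delta=\epsilon^2/(100r)$. Let
$H$ be an instance of $\Hole(\delta)$ of size $n\ge1/\delta$. Form $G$ from
$H^r$ by adding one vertex on each side, and joining each new vertex to every
vertex on the opposite side. Then $G$ is connected and square of size
$$M=N+1\ge100/\epsilon^2.$$
Since $r$ is a constant, $G$ and the corresponding genomes can be written down
in polynomial time.

The new vertices lie in no hole of positive size, so $\beta(G)=\beta(H^r)$.
Numbering the new left vertex first and the new right vertex last shows that
$w(G)\le w(H^r)+1$.

Suppose that $\beta(H)\ge(1/2-\delta)n$. As $2^{-r}+2r\delta\le\epsilon$,
Proposition~\ref{power}b) gives $w(G)\le\epsilon N+2$. By
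Proposition~\ref{upper},
$$d(G)\le M+\epsilon N\le(1+\epsilon)M.$$

Suppose instead that $\beta(H)<\delta n$. Proposition~\ref{power}a) gives
$\beta(G)<\epsilon^2M/100$, so that $\beta(G)+1\le\epsilon^2M/50$. Then
$12M(\beta(G)+1)\le\epsilon^2M^2/4$, and by Theorem~\ref{lower},
$$d(G)\ge2M-1-\epsilon M/2\ge(2-\epsilon)M.$$
Thus the two cases of $\Hole(\delta)$ are carried to the two cases of
$\Syn(\epsilon)$.
$\hfill\Box$

\vskip6pt
{\bf Remark:} In view of \eqref{range}, one might prefer to approximate the
excess $d-(n-1)$ of a connected square graph. In the two cases of
$\Syn(\epsilon)$ it is at most $\epsilon n+1$ and at least $(1-\epsilon)n$,
respectively. Under the same hypothesis it is therefore NP-hard to approximate
within any constant factor at all.

\section{Necessity}
It remains to see that the hardness of $\Hole(\delta)$ is needed. The point is
that every connected graph whose distance is close to $n$ has small lag.

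\begin{theorem}\label{lagbound}
If $G$ is connected and square of size $n$, then
$$w(G)\le24\big(d(G)-n+1\big)+4\log_2(4n).$$
\end{theorem}

The proof consists in rescheduling the moves. An \emph{ordering} of an acyclic
directed multigraph will mean a linear order on its vertices in which every
edge points forward. Its \emph{width} is the largest number of edges leaving an
initial segment.

\begin{lemma}\label{width}
Let $\N$ be a connected acyclic directed multigraph with $\nu$ vertices, each
meeting at most four edges. If the underlying undirected graph has first Betti
number $c$, then $\N$ has an ordering of width at most $24c+4\log_2\nu$.
\end{lemma}

\noindent\emph{[Proof]}

First let $c=0$, so that $\N$ is a tree. We use induction on $\nu$, the case
$\nu=1$ being trivial. Choose a vertex $z$ whose removal leaves components with
at most $\nu/2$ vertices each, and order each component inductively. List the
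components whose connecting edge points to $z$, then $z$, then the remaining
components. An edge leaving an initial segment either meets $z$ or lies in the
one component which that segment splits. So the width is at most
$4+4\log_2(\nu/2)$.

Now let $c>0$, and fix a spanning tree. Let $Z$ consist of the endpoints of the
$c$ edges outside the tree, together with the branch vertices of the smallest
subtree containing these endpoints. Then $|Z|\le4c$, so at most $16c$ edges meet
$Z$. Each component $Q$ of $\N-Z$ is a subtree of the spanning tree. It is
attached to $Z$ by one or two edges, because three attaching edges would put a
branch vertex inside $Q$. In particular at most $8c$ components have two
attaching edges.

List $Z$ in the order induced by some ordering of $\N$. We insert the
components into this list as unbroken blocks, each ordered as in the case
$c=0$. If all the attaching edges of $Q$ point out of $Q$, put it at the front.
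If they all point into $Q$, put it at the back. Otherwise the attaching edges
are $z\to p$ and $q\to z'$, with $p,q\in Q$, and there are two possibilities.
\begin{itemize}
\item The path in $Q$ from $p$ to $q$ is directed. Then $z$ precedes $z'$, and
we put $Q$ immediately after $z$.
\item Some edge of this path points back toward $p$. Cut $Q$ into two blocks at
this edge. The block containing $q$ has only outgoing connections, and goes at
the front. The block containing $p$ has only incoming connections, and goes at
the back.
\end{itemize}
The result is an ordering of $\N$. An edge leaving an initial segment meets
$Z$, or is one of the at most $8c$ edges that were cut, or lies in the one block
which that segment splits. This gives the bound.
$\hfill\Box$

\vskip10pt
\noindent\emph{[Proof of Theorem~\ref{lagbound}]}

Take a shortest sequence from $\A$ to $\B$, with $m$ moves. Since
$|\A|=|\B|$, it has the same number $f$ of fusions as of fissions. Form a
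directed multigraph $\N$ with a \emph{source} for each chromosome of $\A$, a
\emph{sink} for each chromosome of $\B$, and a vertex for each move. Each
chromosome produced by a source or by a move gives an edge, running to the move
which next uses it, or to its sink if there is no such move.

Clearly $\N$ is acyclic, and each vertex meets at most four edges. Each gene
traces out a directed path from its source to its sink, and every vertex lies
on such a path. Since $G$ is connected, so is $\N$. There are $2n+m$ vertices,
which is at most $4n$ by \eqref{range}. Counting edges by their tails, there are
$n+2m-f$ of them. The first Betti number $c$ therefore satisfies
$$c+f=m-n+1.$$

Order $\N$ as in Lemma~\ref{width}, and number the sources and the sinks in
the order in which they appear. Consider the initial segment $W$ which ends
with the $j$th sink, and suppose that it contains $a$ sources. No edge enters
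$W$, so the number of edges leaving it is the sum over $W$ of outdegree minus
indegree. Sources and fissions contribute $1$, sinks and fusions contribute
$-1$, and translocations contribute $0$. Hence at least $a-j-f$ edges leave
$W$, and
$$a-j\le f+24c+4\log_2(4n)\le24(m-n+1)+4\log_2(4n).$$
If $A_i$ is adjacent to $B_j$ in $G$, then a gene traces a path from the $i$th
source to the $j$th sink, so $i\le a$. This bounds the lag as claimed.
$\hfill\Box$

\begin{theorem}\label{converse}
For every $\delta\in(0,1/4)$, the problem $\Syn(\delta/13)$ reduces to
$\Hole(\delta)$ in polynomial time.
\end{theorem}

\noindent\emph{[Proof]}

Let $\epsilon=\delta/13$. For large $n$ the reduction is the identity. If
$d(G)\le(1+\epsilon)n$, then Theorem~\ref{lagbound} and
Proposition~\ref{laghole}b) give
$$\beta(G)\ge(1/2-12\epsilon)n-2\log_2(4n)-13,$$
which is at least $(1/2-\delta)n$ once $n$ exceeds a constant depending on
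$\delta$. If $d(G)\ge(2-\epsilon)n$, then Proposition~\ref{laghole}a) gives
$\beta(G)<\epsilon n<\delta n$.
$\hfill\Box$

\begin{corollary}
The following are equivalent.
\begin{itemize}
\item[a)] For some $\rho<2$, the syntenic distance of connected square graphs
can be approximated within the factor $\rho$ in polynomial time.
\item[b)] For some $\delta\in(0,1/4)$, the problem $\Hole(\delta)$ can be
solved in polynomial time.
\end{itemize}
\end{corollary}

\noindent\emph{[Proof]}

Under a) we can solve $\Syn(\epsilon)$ whenever $2-3\epsilon\ge\rho$, and b)
follows from Theorem~\ref{main}.

Under b), Theorem~\ref{converse} gives a polynomial time algorithm for some
$\Syn(\epsilon)$. Run it, with a time limit, on an arbitrary connected square
graph of size $n\ge4/\epsilon$. If it reports the first case, then
$n-1\le d<(2-\epsilon)n$, and we output $(2-\epsilon)n$. Otherwise
$(1+\epsilon)n<d\le2n-2$, and we output $2n-2$. Either way the output lies
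between $d$ and $(2-\epsilon/2)d$. Smaller graphs are looked up in a table.
$\hfill\Box$

\end{document}
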